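\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{es}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Schreier graphs of the Basilica group:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Basilica group acts on infinite binary words, and each word $\xi$ determines an orbital Schreier graph $\Gamma_\xi$. These graphs were classified up to isomorphism by D'Angeli, Donno, Matter and Nagnibeda. We give a short, self-contained proof of their classification. We cut each word into syllables of the form $1\,0x_1\,0x_2\ldots$ and show that the rooted graphs $(\Gamma_\xi,\xi)$ and $(\Gamma_\eta,\eta)$ are isomorphic exactly when $\eta$ is obtained from $\xi$ by complementing the letters $x_i$ in some of the syllables. The same argument covers the graphs with one, two and four ends.
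\end{abstract}

\begin{center}
{\bf Mathematics Subject Classification (2020)} Primary 20E08; Secondary 05C25, 05C63.
\end{center}

\section{Introduction}

A finitely generated group of automorphisms of a rooted tree has a finite Schreier graph $\Gamma_n$ for each level of the tree, and an orbital Schreier graph $\Gamma_\xi$ for each boundary point $\xi$. The latter, rooted at $\xi$, is the local limit of the graphs $\Gamma_n$ rooted at the prefixes of $\xi$. The isomorphism problem asks which boundary points give the same graph once the root, the labels and the orientations are forgotten.

The Basilica group $B$ was introduced by R.~Grigorchuk and A.~\.Zuk \cite{GZ}. It is amenable \cite{BV}, and it is the iterated monodromy group of $z^2-1$ \cite{Nek}. Its isomorphism problem was solved by D.~D'Angeli, A.~Donno, M.~Matter and T.~Nagnibeda \cite{DDMN}. They showed that $\Gamma_\xi$ has one, two or four ends, and described the isomorphism classes in each case. Their proof builds the finite graphs by substitution, follows a chain of cycles through the coverings $\Gamma_{n+1}\to\Gamma_n$, computes its lengths and angles in a plane embedding, and passes to the limit. The three cases are treated by separate arguments.

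The purpose of this paper is to prove the whole classification directly from the action on infinite words. We use two observations. First, each generator acts as a binary counter on every other letter of a word. This gives each of its orbits a coordinate $z$, which is a residue modulo a power of $2$ or a $2$-adic integer (Lemma \ref{circles}). Second, the generator labeling an edge can be recognized from the loops at its endpoints. It follows that an isomorphism acts on each coordinate by $z\mapsto\pm z$, and the signs turn out to be arbitrary. This classifies the \emph{rooted} graphs, regardless of the number of ends (Theorem \ref{rooted}). Moving the root then gives the results of \cite{DDMN}: our Theorems \ref{ends}, \ref{four}, \ref{two}, \ref{twomodel} and \ref{one} contain, respectively, Theorems 4.1, 4.6, 4.8, 4.11 and 5.4 of that paper (in the numbering of the arXiv version). We need neither the finite graphs nor a passage to the limit, and no result of \cite{DDMN} or of the papers below is used.

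Several ingredients have precedents. Decorations come from \cite{DDMN}, as does the remark that the graph determines its labels. Our syllables are a regrouping of the canonical form used there for one-ended graphs, and our coordinates correspond to the angles computed there (Remark \ref{angles}). For another self-similar group, Bondarenko, Ceccherini-Silberstein, Donno and Nekrashevych \cite{BCDN} solved the isomorphism problem by indexing a line by the integers, using binary expansions, and showing that isomorphisms act on it by $z\mapsto\pm z+t$. Nagnibeda and P\'erez \cite{NP} treated spinal groups by showing that isomorphisms respect the types of edges and then characterizing rooted isomorphism by a relation on words. Our argument follows the same plan. A classification for star automaton groups is given in \cite{CDDR}. The number of ends was determined for all groups generated by bounded automata in \cite{BDN}. In \cite{BGJRT}, the Basilica graphs with one or two ends are described as blowups by cutting $\xi$ into the words $1$, $00$ and $01$.

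\section{Preliminaries}

\subsection{The Basilica group and its Schreier graphs}

Let $X=\{0,1\}$, and let $X^n$, $X^*$ and $X^\omega$ be the sets of words of length $n$, of finite words and of right-infinite words. Positions in a word are numbered from $1$. The \textbf{Basilica group} $B$ is generated by the transformations $a$ and $b$ defined by
\begin{equation}\label{gens}
a(0w)=0\,b(w),\qquad a(1w)=1w,\qquad b(0w)=1\,a(w),\qquad b(1w)=0w.
\end{equation}
Let $\Gamma$ be the graph on $X^\omega$ with one edge, called a \textbf{$g$-edge}, joining $\xi$ to $g(\xi)$ for each $\xi\in X^\omega$ and $g\in\{a,b\}$. Loops and multiple edges are kept. The \textbf{orbital Schreier graph} $\Gamma_\xi$ is the connected component of $\xi$ in $\Gamma$. The same rule defines the finite Schreier graph $\Gamma_n$ on $X^n$. Isomorphisms, written $\simeq$, are always those of undirected, unlabeled graphs.

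A \textbf{ray} is a one-sided infinite path without repeated vertices. Two rays define the same \textbf{end} if no finite set of vertices separates a tail of one from a tail of the other. Two words $\xi,\eta\in X^\omega$ are \textbf{cofinal}, written $\xi\sim\eta$, if they differ in finitely many positions.

\subsection{Syllables}

\begin{defi}
A \textbf{syllable} is a word $1\,0x_1\,0x_2\ldots0x_m$ with $0\le m\le\infty$ and $x_i\in X$. Its \textbf{mirror image} is obtained by replacing every $x_i$ by $1-x_i$. The \textbf{height} $h(\xi)$ of $\xi\in X^\omega$ is the position of its first $1$, and $h(0^\omega)=\infty$.
\end{defi}

\begin{lem}\label{factor}
Every $\xi\neq0^\omega$ factors uniquely as $\xi=0^{h(\xi)-1}s_1s_2\ldots$, where the $s_i$ are syllables. A syllable begins at position $n$ if and only if the $n$-th letter is $1$ and the preceding $1$, if there is one, has a position of the opposite parity.
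\end{lem}

\begin{proof}
The $1$'s of a syllable have positions of the same parity, and a finite syllable has odd length. So every factorization obeys the stated rule. Conversely, cut $\xi$ by this rule. After the initial zeros, each piece begins with $1$, has $0$ at all positions of the other parity, and has odd or infinite length. Hence it is a syllable.
\end{proof}

Thus $\xi$ has infinitely many syllables exactly when it has infinitely many $1$'s both at odd and at even positions. Otherwise $\xi=0^\omega$, or the last syllable of $\xi$ is infinite. The rule also shows that cofinal words with infinitely many syllables have the same syllables from some position on.

We write $\xi\approx\eta$ if $\eta$ is obtained from $\xi$ by mirroring some set of its syllables, possibly empty or infinite. By uniqueness, mirroring does not change the positions occupied by the syllables.

\section{Schreier graphs of the Basilica group}

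\subsection{The orbits of the generators}

For $g\in\{a,b\}$, a \textbf{$g$-circle} is a connected component of the subgraph of $\Gamma$ formed by the $g$-edges. It is either a finite cycle (possibly a loop or a double edge) or a two-sided infinite \textbf{line}. The circles partition the edges of $\Gamma$.

For a $2$-adic integer $z=\sum_{i\ge0}z_i2^i\in\Z_2$, with $z_i\in\{0,1\}$, put
\[
[z]_a=0z_0\,0z_1\,0z_2\ldots,\qquad [z]_b=z_00\,z_10\,z_20\ldots.
\]
Let $[z]_g^n$ be the prefix of length $n-1$ of $[z]_g$, and let $[z]_g^\infty=[z]_g$.

Fix $\xi\in X^\omega$ and $g\in\{a,b\}$. Let $n$ be the first odd position (if $g=a$) or the first even position (if $g=b$) at which $\xi$ has a $1$, with $n=\infty$ if there is none. Then, in a unique way,
\begin{equation}\label{coord}
\xi=[z]_g^n\,w,\qquad\text{where}\quad
\begin{cases}
z\in\Z/2^{\lfloor n/2\rfloor}\Z\text{ and $w$ begins with $1$},&\text{if }n<\infty,\\
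z\in\Z_2\text{ and $w$ is empty},&\text{if }n=\infty.
\end{cases}
\end{equation}
We call $n$ the \textbf{level} of the $g$-circle through $\xi$, and $z$ the \textbf{coordinate} of $\xi$ on it. The height of $\xi$ is the smaller of the levels of its two circles. Let $v(z)$ be the index of the lowest nonzero binary digit of $z$, with $v(0)=\infty$.

\begin{lem}\label{circles}
Let $\xi=[z]_g^n\,w$ be as in \eqref{coord}.
\begin{enumerate}
\item We have $g(\xi)=[z-1]_g^n\,w$. Hence the $g$-circle through $\xi$ consists of the words $[z+j]_g^n\,w$, $j\in\Z$. It is a cycle of length $2^{\lfloor n/2\rfloor}$ if $n<\infty$, and a line if $n=\infty$.
\item If $z=0$, then $h(\xi)=n$. If $z\neq0$, then $h(\xi)<n$, and
\[
h(\xi)=2v(z)+2\ \text{ if }g=a,\qquad h(\xi)=2v(z)+1\ \text{ if }g=b.
\]
\item If $z\ne0$, then $[z]_g^n$ consists of the initial zeros and the first syllable of $\xi$. Replacing $z$ by $-z$ mirrors this syllable.
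\end{enumerate}
\end{lem}

\begin{proof}
\emph{Part 1.} By \eqref{gens}, for every word $u$,
\[
b(1u)=0u,\qquad b(00u)=10\,b(u),\qquad b(01u)=11u.
\]
These are the rules for subtracting $1$ from the binary number written at the odd positions, lowest digit first. A digit $1$ becomes $0$ and the process stops. A digit $0$ becomes $1$ and the borrow moves to the next digit, unless the letter in between is $1$, in which case the borrow is discarded. This proves the claim for $b$. For $a$, the case $n=1$ is $a(1u)=1u$, and the other cases follow from $a(0u)=0\,b(u)$.

\emph{Parts 2 and 3.} The height is read off from \eqref{coord}. All the $1$'s of $[z]_g^n$ have positions of one parity, and the first letter of $w$, if any, has a position of the other parity. So Lemma \ref{factor} identifies the first syllable. Finally, negating a binary number keeps its digits up to and including the lowest $1$, and complements all the others.
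\end{proof}

\begin{es}
A $b$-circle of level $6$ consists of the eight words $z_00z_10z_2\,w$, where $w$ is fixed and begins with $1$. For $z=0,1,\ldots,7$, their heights are $6,1,3,1,5,1,3,1$. The coordinates $3$ and $5=-3$ give the words $10100\,w$ and $10001\,w$, whose first syllables are mirror images.
\end{es}

A word $\xi\neq0^\omega$ has coordinate $0$ on exactly one of its circles, the one of level $h(\xi)$. We call this its \textbf{lower circle}, and the other its \textbf{upper circle}. If the first syllable of $\xi$ is finite, we define the \textbf{parent} $p(\xi)$ by replacing that syllable with as many zeros. By Lemma \ref{circles}, $p(\xi)$ is the point of coordinate $0$ on the upper circle of $\xi$. The words without a parent are those lying on a line, namely the words $[z]_g$.

\subsection{Isomorphisms of rooted graphs}

\begin{thm}\label{rooted}
For $\xi,\eta\in X^\omega$, the rooted graphs $(\Gamma_\xi,\xi)$ and $(\Gamma_\eta,\eta)$ are isomorphic if and only if $\xi\approx\eta$. Consequently, $\Gamma_\xi\simeq\Gamma_\eta$ if and only if the orbit of $\eta$ contains a word $\zeta\approx\xi$.
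\end{thm}

\begin{proof}
$\Leftarrow$: For $J\subset\{1,2,\ldots\}\cup\{\infty\}$, let $\Phi_J$ be the involution of $X^\omega$ that mirrors every syllable whose last position belongs to $J$. An infinite syllable is regarded as ending at $\infty$. By Part 3 of Lemma \ref{circles}, on any circle we have
\[
\Phi_J\bigl([z]_g^n\,w\bigr)=[\pm z]_g^n\,w'.
\]
Here the sign is $-$ exactly when $n-1\in J$, and $w'$ is obtained from $w$ by mirroring some of its syllables. Neither the sign nor $w'$ depends on $z$, and the formula also holds for $z=0$. Thus $\Phi_J$ maps each $g$-circle isomorphically onto a $g$-circle, and so it is an automorphism of $\Gamma$. If $\xi\approx\eta$, then $\eta=\Phi_J(\xi)$ for some $J$, and $\Phi_J$ restricts to the required isomorphism.

$\Rightarrow$: Let $\varphi:\Gamma_\xi\to\Gamma_\eta$ be an isomorphism with $\varphi(\xi)=\eta$. By \eqref{gens}, $b$ always changes the first letter and $a$ never does, and a word carries a loop exactly when it begins with $1$. So the $b$-edges are the edges with a loop at exactly one endpoint. Therefore $\varphi$ maps $g$-circles onto $g$-circles, for $g=a,b$. The level of a $g$-circle is determined by $g$ and its length. Hence $\varphi$ preserves levels, and so it preserves heights.

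In particular $h(\xi)=h(\eta)$, and we may assume this height is finite. Then $\varphi$ maps the upper circle of $\xi$ onto that of $\eta$. Let $z$ and $z'$ be the coordinates of $\xi$ and $\eta$ on these circles. As an isomorphism of cycles or lines, $\varphi$ is given in coordinates by $z+j\mapsto z'+\varepsilon j$ ($j\in\Z$), for a fixed sign $\varepsilon$. Since it preserves heights, Part 2 of Lemma \ref{circles} gives
\[
v(z+j)=v(z'+\varepsilon j)\qquad\text{for all }j\in\Z.
\]
Given $k$, choose $j$ such that $2^k$ divides $z+j$. Then $2^k$ divides $(z'+\varepsilon j)-\varepsilon(z+j)=z'-\varepsilon z$. As $k$ is arbitrary, $z'=\varepsilon z$. So the first syllables of $\xi$ and $\eta$ are equal or mirror images.

If these syllables are infinite, we are done. If they are finite, then $\varphi$ maps coordinate $0$ to coordinate $0$, that is, $\varphi(p(\xi))=p(\eta)$. The same argument applied to $p(\xi)$ and $p(\eta)$ compares the second syllables, and so on. Hence $\xi\approx\eta$.

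The last assertion follows by taking for $\zeta$ the image of $\xi$ under an isomorphism.
\end{proof}

\subsection{Decorations}

\begin{defi}
The \textbf{decoration} $\D(\xi)$ of a word $\xi\neq0^\omega$ is the union of the lower circles of all words $\eta$ such that $p^i(\eta)=\xi$ for some $i\ge0$. Its \textbf{root} is $\xi$.
\end{defi}

\begin{lem}\label{deco}
Let $\xi=0^{k-1}1w$. The vertices of $\D(\xi)$ are the words $u1w$, $u\in X^{k-1}$, in which a syllable begins at position $k$. The graph $\D(\xi)$ is finite and connected, and it contains every edge of $\Gamma$ incident to a vertex of $\D(\xi)$ other than $\xi$. As a rooted graph, it depends up to isomorphism only on $k$.
\end{lem}

\begin{proof}
By Lemma \ref{circles}, the lower circle of a word $\eta$ consists of $\eta$ and the words with parent $\eta$, and it is the upper circle of each of the latter. Hence $\D(\xi)$ is connected and contains both circles through each vertex other than $\xi$. Its vertices are the words that become $\xi$ when some initial syllables are replaced by zeros, which is the stated description. Its circles have level at most $k$, so along them the generators change only $u$, in a way that does not depend on $w$.
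\end{proof}

We call this rooted graph a \textbf{$k$-decoration}. Explicitly, it is a cycle $\Z/2^{\lfloor k/2\rfloor}\Z$ rooted at $0$, where each $z\neq0$ carries a $(2v(z)+2)$-decoration if $k$ is odd, and a $(2v(z)+1)$-decoration if $k$ is even. A $1$-decoration is a loop.

\begin{rem}
This agrees with \cite[Definition 3.3]{DDMN}. There a $1$-decoration is a loop, and for $k\ge2$ a $k$-decoration is the subgraph of $\Gamma_k$ spanned by $0^k$ and the component of $\Gamma_k\setminus\{0^k\}$ that avoids $0^{k-1}1$. To see the agreement, note that $a$ and $b$ commute with taking prefixes, and with changing the last letter of a word in $X^k$. So $u1w\mapsto u0$ embeds $\D(0^{k-1}1w)$ in $\Gamma_k$. The image avoids $0^{k-1}1$, contains all edges at its vertices other than $0^k$, and stays connected when $0^k$ is removed. It is therefore the subgraph just described.
\end{rem}

\section{Infinite Schreier graphs}

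We partition $X^\omega$ into three sets, each a union of cofinality classes:
\begin{align*}
E_1&=\{\alpha_1\beta_1\alpha_2\beta_2\ldots\ :\ \alpha_i=1\text{ for infinitely many $i$, and }\beta_j=1\text{ for infinitely many $j$}\},\\
E_4&=\{w0^\omega,\ w(01)^\omega\ :\ w\in X^*\},\\
E_2&=X^\omega\setminus(E_1\cup E_4).
\end{align*}
Thus $E_1$ is the set of words with infinitely many syllables.

\begin{thm}\label{ends}
If $\xi\in E_i$, then $\Gamma_\xi$ has exactly $i$ ends. The set $E_4$ is a single orbit, and the orbit of any $\xi\notin E_4$ is its cofinality class.
\end{thm}

Together with Theorems \ref{two} and \ref{onesyl} below, this gives the following count \cite[Corollary 4.2]{DDMN}.

\begin{cor}\label{count}
\begin{enumerate}
\item The four-ended graphs form one isomorphism class, consisting of one orbit.
\item The two-ended graphs form uncountably many classes, each consisting of two orbits.
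\item The one-ended graphs form uncountably many classes. The class of $\Gamma_{1^\omega}$ consists of one orbit, and each of the others of uncountably many orbits.
\end{enumerate}
\end{cor}

\subsection{Proof of Theorem \ref{ends} and the graph with four ends}

\begin{proof}[Proof of Theorem \ref{ends}]
\emph{Words in $E_1$.} For $\xi\in E_1$, all the words $p^i(\xi)$ are defined, and they are distinct. Put $\D_i=\D(p^i(\xi))$. By Lemma \ref{deco}, $\D_{i+1}$ contains $\D_i$ together with all edges at its vertices. Hence $\Gamma_\xi=\bigcup_i\D_i$. A ray starting in $\D_i$ must leave each of the finite graphs $\D_j$, $j\ge i$, and can do so only through $p^j(\xi)$. So any two rays share infinitely many vertices, and $\Gamma_\xi$ has one end.

Every vertex of $\D_i$ is cofinal with $\xi$. Conversely, a word cofinal with $\xi$ has the same syllables as $\xi$ from some position on, so it belongs to some $\D_i$.

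\emph{Words outside $E_1$.} The words on lines are $0^\omega$ and the words with exactly one syllable. Replacing all syllables but the last by zeros, we see that each $\xi\notin E_1\cup\{0^\omega\}$ lies in $\D([z]_g)$ for exactly one pair $(g,z)$ with $z\neq0$, and that $\xi\sim[z]_g$. So the part of $\Gamma$ outside $E_1$ consists of the lines
\[
L_g(z)=\{[z+j]_g\ :\ j\in\Z\},
\]
with disjoint finite decorations attached by their roots to all vertices other than $0^\omega$. A word lying on both an $a$-line and a $b$-line contains no $1$. Hence the only two lines that meet are $L_a(0)$ and $L_b(0)$, which cross at $0^\omega$. The components are therefore
\begin{enumerate}
\item[(i)] the cross $L_a(0)\cup L_b(0)$ with its decorations;
\item[(ii)] the lines $L_g(z)$, $z\notin\Z$, each with its decorations.
\end{enumerate}
A ray that enters a decoration through its root cannot leave it, so every ray eventually follows a half-line. Distinct half-lines issuing from a vertex are separated by that vertex. Thus (i) has four ends and (ii) has two.

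Now $z\in\Z$ exactly when the digits of $z$ are eventually constant, that is, when $[z]_g\in E_4$. So the vertex set of (i) is $E_4$, and the components (ii) cover $E_2$. Finally, let $z\notin\Z$. Both digits occur infinitely often in $z$, so adding an integer to $z$ changes only finitely many of them. Conversely, $[z']_{g'}\sim[z]_g$ forces $g'=g$ and $z'-z\in\Z$. Hence each component (ii) is a cofinality class.
\end{proof}

Part 1 of Corollary \ref{count} follows. By Part 2 of Lemma \ref{circles}, description (i) can be stated as follows.

\begin{thm}\label{four}
For $\xi\in E_4$, the graph $\Gamma_\xi$ is isomorphic to two copies of the line $\Z$ glued at $0$, where, for each $k\ge0$, every vertex $j\equiv2^k \pmod{2^{k+1}}$ carries a $(2k+1)$-decoration in the first copy and a $(2k+2)$-decoration in the second. \qed
\end{thm}

\subsection{Graphs with two ends}

A word $\xi\in E_2$ can be written as $\xi=w\,0x_1\,0x_2\ldots$, where the $x_i$ take both values infinitely often. Put $\overline\xi=w\,0\overline x_1\,0\overline x_2\ldots$, with $\overline x_i=1-x_i$. Whatever the choice of $w$, the word $\overline\xi$ is cofinal with the word obtained by mirroring the last syllable of $\xi$.

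\begin{thm}\label{two}
For $\xi,\eta\in E_2$, we have $\Gamma_\xi\simeq\Gamma_\eta$ if and only if $\eta\sim\xi$ or $\eta\sim\overline\xi$.
\end{thm}

\begin{proof}
The word $\xi$ has finitely many syllables. So a word $\zeta\approx\xi$ is cofinal with $\overline\xi$ or with $\xi$, according to whether or not the last syllable is mirrored. Apply Theorems \ref{rooted} and \ref{ends}.
\end{proof}

Since $\overline\xi\not\sim\xi$, each class consists of two orbits. Orbits are countable and $E_2$ is not, which proves Part 2 of Corollary \ref{count}.

\begin{thm}\label{twomodel}
Let $\xi=\alpha_1\beta_1\alpha_2\beta_2\ldots\in E_2$, and suppose that only finitely many $\alpha_i$ equal $1$. Then the sets
\[
A_k=\Bigl\{j\in\Z\ :\ j\equiv2^k-1-\sum_{i=1}^k2^i\beta_{i+1}\pmod{2^{k+1}}\Bigr\},\qquad k\ge0,
\]
partition $\Z$, and $\Gamma_\xi$ is isomorphic to the line $\Z$ with a $(2k+2)$-decoration at each point of $A_k$. If instead only finitely many $\beta_i$ equal $1$, the same holds with $\alpha_{i+1}$ in place of $\beta_{i+1}$ and with $(2k+1)$-decorations.
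\end{thm}

\begin{proof}
Put $z=1+\sum_{i\ge1}2^i\beta_{i+1}$. Then $\xi\sim[z]_a$ and $z\notin\Z$, so $\Gamma_\xi$ is the decorated line $L_a(z)$. Its vertex $[z+j]_a$ has height $2v(z+j)+2$, and $A_k=\{j:v(z+j)=k\}$. The second case is the same with $L_b$ in place of $L_a$.
\end{proof}

\section{The typical case: graphs with one end}

\subsection{Classification of the graphs with one end}

\begin{thm}\label{onesyl}
For $\xi,\eta\in E_1$, we have $\Gamma_\xi\simeq\Gamma_\eta$ if and only if, from some position on, the syllables of $\xi$ and $\eta$ occupy the same positions and corresponding syllables are equal or mirror images.
\end{thm}

\begin{proof}
By Theorems \ref{rooted} and \ref{ends}, $\Gamma_\xi\simeq\Gamma_\eta$ if and only if $\xi\approx\zeta\sim\eta$ for some $\zeta$. If such a $\zeta$ exists, then $\zeta$ and $\eta$ eventually have the same syllables, which gives the condition. Conversely, under the condition, mirroring suitable syllables of $\xi$ gives a word cofinal with $\eta$.
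\end{proof}

We now restate this in the notation of \cite{DDMN}. A word $\xi\in E_1$ is cofinal with $1^\omega$ exactly when all but finitely many of its syllables have length $1$. Any other $\xi\in E_1$ has a unique expression
\begin{equation}\label{canon}
\xi=0^{k-1}1\,(0x^0_1\ldots0x^0_{m_0/2})\,1^{t_1}\,(0x^1_1\ldots0x^1_{m_1/2})\,1^{t_2}\ldots,
\end{equation}
where $k\geq 1$, the $m_l$ are even, $m_0\ge0$, and $m_l,t_l>0$ for $l\ge1$. Indeed, this is the factorization of Lemma \ref{factor}: each bracket forms a syllable with the $1$ before it, and every other $1$ outside the brackets is a syllable by itself. Put $M_i=m_0+\dots+m_i$ and $T_i=t_1+\dots+t_i$. For a second such word $\eta$, denote the corresponding data by $k',m'_l,t'_l,M'_i,T'_i$ and $y^l_q$.

\begin{thm}\label{one}
Let $\xi,\eta\in E_1$.
\begin{enumerate}
\item Suppose that $\xi\sim1^\omega$. If $\eta\sim1^\omega$, then $\Gamma_\xi=\Gamma_\eta$. Otherwise $\Gamma_\xi\not\simeq\Gamma_\eta$.
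\item Suppose that neither word is cofinal with $1^\omega$. Then $\Gamma_\xi\simeq\Gamma_\eta$ if and only if there are $r,s\ge1$ such that, for every $n\ge0$,
\begin{enumerate}
\item $m_{r+n}=m'_{s+n}$ and $t_{r+n+1}=t'_{s+n+1}$;
\item $k+T_r+M_{r-1}=k'+T'_s+M'_{s-1}$;
\item either $y^{s+n}_q=x^{r+n}_q$ for all $q$, or $y^{s+n}_q=1-x^{r+n}_q$ for all $q$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
The syllable $1$ is its own mirror image, so Part 1 follows from Theorems \ref{ends} and \ref{onesyl}. For Part 2, number the brackets in \eqref{canon} from $0$. Bracket $r\geq1$ begins just after position $k+T_r+M_{r-1}$. So (a) and (b) say that bracket $r+n$ of $\xi$ and bracket $s+n$ of $\eta$ occupy the same positions for all $n\ge0$. Condition (c) says that the corresponding syllables are equal or mirror images. This is the condition of Theorem \ref{onesyl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}, Part 3]
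The class of $\Gamma_{1^\omega}$ is one orbit by Theorem \ref{one}. If $\xi\in E_1$ is not cofinal with $1^\omega$, then infinitely many of its syllables differ from their mirror images. So there are uncountably many words $\zeta\approx\xi$, and they meet uncountably many orbits. Finally, by Theorem \ref{onesyl}, the graph $\Gamma_\xi$ determines, up to a finite set, the positions at which the syllables of $\xi$ begin. Every sequence of odd syllable lengths occurs, so there are uncountably many classes.
\end{proof}

\begin{rem}\label{angles}
The upper circles of $\xi,p(\xi),p^2(\xi),\ldots$ form the infinite cycle-path studied in \cite{DDMN}. Suppose that the first syllable of $p^i(\xi)$ is $1\,0x_1\ldots0x_m$ and ends at position $n-1$. By Lemma \ref{circles}, the corresponding cycle has length $2^{\lfloor n/2\rfloor}$, and the arc between $p^{i+1}(\xi)$ and $p^i(\xi)$ is the fraction $(1+2x_1+\dots+2^mx_m)/2^{m+1}$ of it. These are the lengths and angles found in \cite[Propositions 5.6 and 5.8]{DDMN}.
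\end{rem}

\subsection{The uniform measure}

Let $\lambda$ be the uniform Bernoulli measure on $X^\omega$. The measure-theoretic statements of \cite[Section 5.2]{DDMN} also follow.

\begin{prop}
We have $\lambda(E_1)=1$, and $\lambda(\{\eta:\Gamma_\eta\simeq\Gamma_\xi\})=0$ for every $\xi\in X^\omega$.
\end{prop}

\begin{proof}
For an infinite set $P$ of positions and a letter $x$, the words having $x$ at all but finitely many positions of $P$ form a null set. The complement of $E_1$ is the union of two such sets, with $x=0$ and $P$ the odd or the even positions. This gives the first claim, and the second for $\xi\notin E_1$. For $\xi\in E_1$, Theorem \ref{onesyl} puts the class of $\xi$ inside such a set, with $x=1$ and $P$ the set of positions at which the syllables of $\xi$ begin.
\end{proof}

\end{document}
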